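# The parabolic Anderson model on Galton–Watson trees with finite mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U(t)$ be the total mass of the parabolic Anderson model on a supercritical Galton–Watson tree, with a double-exponential potential of parameter $\rho$. Its growth is governed by a variational problem in which one chooses a tree and a profile on it. We show that if the minimum degree is $d\ge2$, then the $d$-regular tree is optimal for every $\rho>0$, and no other tree carries an optimal profile. This answers a question of den Hollander, König and dos Santos. For $d\geq3$, the optimal profile is radial and unique up to automorphisms. We also prove the asymptotic formula for $U(t)$ for every supercritical offspring distribution with finite mean, with leaves allowed.

## 1. Introduction

Let $T$ be an infinite, locally finite tree, and let $\rho>0$. For a function $f$ on its vertices, put
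$$\mathcal E_T(f)=\sum_{xy\in E(T)}(f(x)-f(y))^2,\qquad \mathcal H(f)=-\sum_xf(x)^2\log f(x)^2,\qquad F_T=\mathcal E_T+\rho\mathcal H .$$
A *profile* is a nonnegative function of $\ell^2$-norm $1$, and $\chi_T$ denotes the infimum of $F_T$ over all profiles. We write $T_d$ for the $d$-regular tree.

These quantities arise as follows. Let $D$ be a positive integer random variable with $1<\mathbb E[D-1]<\infty$, and set $\vartheta=\log\mathbb E[D-1]$. Consider the Galton–Watson tree whose root $o$ has $D_0$ children and whose other vertices have independent degrees distributed as $D$. (A random $D_0$ is covered by conditioning.) Independently, give the vertices i.i.d. potentials $\xi(x)\ge0$ with
$$\mathbb P(\xi(x)>v)=\exp(-e^{v/\rho})\quad\text{for all large }v.$$
Let $X$ be the random walk that starts at $o$ and crosses each incident edge at rate $1$. The *total mass* of the parabolic Anderson model is
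$$U(t)=\mathbf E_o\exp\int_0^t\xi(X_s)\,ds,$$
where only the walk is averaged.

Building on work of Gärtner and Molchanov for the lattice [6], den Hollander, König and dos Santos [7] proved that if $D$ is bounded and $D\ge 2$, then almost surely
$$\frac1t\log U(t)=\rho\log\frac{\rho\vartheta t}{\log\log t}-\rho-\widetilde\chi+o(1).\tag{1}$$
Here $\widetilde\chi$ is the infimum of $\chi_T$ over all infinite trees with degrees in $\operatorname{supp}D$. Writing $d=\min\operatorname{supp}D$, they showed that $\widetilde\chi=\chi_{T_d}$ when $\rho\ge1/\log(d+1)$. They expected $T_d$ to be the unique minimizer in that range, and they raised the following question.

**Question 1** (den Hollander/König/dos Santos [7]). *Does $\widetilde\chi=\chi_{T_d}$ also hold for $\rho<1/\log(d+1)$?*

They also left unbounded degrees open. Den Hollander and Wang [8] later extended (1) to degree distributions with super-double-exponential tails.

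In Section 3 we answer Question 1 affirmatively and determine all cases of equality. In Section 4 we prove that for $d\ge3$ and every $\rho>0$, the optimal profile on $T_d$ is unique up to automorphisms. The lattice analogue of this statement is an assumption in [5], verified there for large $\rho$ (see also [4]); our argument does not cover $T_2=\mathbb Z$. In Section 5 we prove (1) on the event of survival, with no assumption on $D$ beyond $1<\mathbb E[D-1]<\infty$. This includes Poisson offspring and power laws with finite mean.

## 2. Preliminaries

We use the spiral-like labelling of Pruss [10]. He showed that it does not increase the energy of a function on $T_d$, and Steinerberger [11] gave a proof based on isoperimetry. We need a version that compares different trees. Comparisons of that kind for Dirichlet eigenvalues of finite trees are due to Bıyıkoğlu and Leydold [1].

**Definition 1.** Label the vertices of $T_d$ as $g_1,g_2,\dots$, starting at a root and listing the children of $g_i$ before those of $g_{i+1}$. Given a profile $f$ on an infinite tree, choose distinct vertices $v_1,v_2,\dots$ that include its support and satisfy $f(v_1)\ge f(v_2)\ge\cdots$. The *rearrangement* of $f$ is the profile on $T_d$ given by $f^*(g_k)=f(v_k)$.

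Put $V_k=\{v_1,\dots,v_k\}$. For $k\le l$, let $e_{k,l}=e_{l,k}$ be the number of edges between $V_k$ and the complement of $V_l$. Let $e^*_{k,l}$ be the corresponding number for $g_1,g_2,\dots$.

**Lemma 1.** *Suppose that all degrees of $T$ are at least $d\ge2$. For $k\le l$,*
$$e_{k,l}\ge e^*_{k,l}=\big((d-1)k+2-l\big)_+ .$$
*If $e_{k,k}=e^*_{k,k}$, then $V_k$ is connected and all its vertices have degree $d$.*

*Proof.* The children of $g_1,\dots,g_k$ are $g_2,\dots,g_{(d-1)k+2}$, which gives the formula for $e^*_{k,l}$. The sets $V_k$ and $V_l$ span at most $k-1$ and $l-1$ edges, so
$$dk\le\sum_{x\in V_k}\deg x\le e_{k,l}+(k-1)+(l-1).$$
Both assertions follow. ∎

**Lemma 2.** *Under the same assumption, with $\delta_k=f(v_k)-f(v_{k+1})$,*
$$F_T(f)=F_{T_d}(f^*)+\sum_{k,l\ge1}\delta_k\delta_l\,(e_{k,l}-e^*_{k,l})\ \ge\ F_{T_d}(f^*).$$

*Proof.* Rearrangement preserves $\mathcal H$. Since $f=\sum_k\delta_k\mathbf 1_{V_k}$, expanding the squares gives $\mathcal E_T(f)=\sum_{k,l}\delta_k\delta_le_{k,l}$, and similarly for $f^*$. ∎

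*Remark 1.* By scaling, every nonzero $f\ge0$ in $\ell^2$ satisfies
$$\Phi(f):=F_T(f)+\rho\|f\|^2\log\|f\|^2-\chi_T\|f\|^2\ge0.\tag{2}$$
Moreover, finitely supported profiles suffice in the definition of $\chi_T$. Indeed, passing to $(f-\tau)_+$ does not increase the energy, and its norm and entropy converge to those of $f$ as $\tau\downarrow0$.

The last lemma of this section is an elementary inequality needed in Section 4. We use the convention $1/\infty=0$.

**Lemma 3.** *Let $q\ge2$, $s\ge\sqrt q$, $0<\kappa\le s$ and $s<s_1\le\infty$. If $s_1<\infty$, assume that*
$$s=s_1-\kappa\log s_1-q(1/s_1-1/s_2)$$
*for some $s_2>s_1$ that is either infinite or satisfies $s_1\le s_2-\kappa\log s_2$. Put $E=q(1/s-1/s_1)$. If $s-\kappa\log s-E>0$, then*
$$(s-\kappa\log s-E)(s-E)\le(s-\kappa+E)^2 .$$

*Proof.* Set $L=\log s$, $x=\kappa/s$, $m=1-s/s_1$ and $\eta=E/s\ge2e^{-2L}m$. The claim is equivalent to
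$$\Psi(\eta):=x^2-(2-L)x+\eta\,\big(4-(2+L)x\big)\ge0 .$$
As $x\le1$ and $xL<1$, the function $\Psi$ is increasing. We may therefore assume $L<2$.

The function $\gamma(L)=8Le^{-2L}/(2-L)$ is increasing, since its logarithmic derivative is $2(1-L)^2/(L(2-L))$. We have
$$\gamma(\log\sqrt2)>\tfrac56,\qquad\gamma(\log\sqrt3)>1,\qquad \eta\ge\gamma(L)\,m\,\frac{2-L}{4L}.$$

**Case 1:** $m\ge1/2$. With $t=(2-L)/(2+L)\le e^{-L}$, we get $\eta\ge t^2$ and $\Psi(t^2)=(x-2t)^2\geq0$.

In the other cases $s_1$ is finite, and the hypothesis reads
$$m=y+qe^{-2L}(1-m)^2\Big(1-\frac{s_1}{s_2}\Big),\qquad y=\frac{\kappa\log s_1}{s_1}=x(1-m)\big(L-\log(1-m)\big).\tag{3}$$

**Case 2:** $m<1/2$ and $L\ge2/3$. By (3), $m\ge x(1-m)(L+m)$. Hence there is $\mu\in(0,m]$ with $\mu=x(1-\mu)(L+\mu)$. Using $\eta\ge\mu(2-L)/(4L)$, we obtain
$$\Psi(\eta)\ge x^2\Big(1-\frac{2-L}{4L}(1-\mu)(L+\mu)(5L-2+4\mu)\Big).$$
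The AM–GM inequality gives $8(1-\mu)\cdot4(L+\mu)\cdot(5L-2+4\mu)\le(2+3L)^3$. It remains to note that
$$128L-(2-L)(2+3L)^3=(L+2)(3L-2)^3\ge0 .$$

**Case 3:** $m<1/2$ and $L<2/3$. It suffices to prove $\gamma(L)m\ge xL$, since then $\Psi(\eta)\ge\Psi(x(2-L)/4)=x^2L^2/4$.

Write $y=xL\,P(m)$, where $P(m)=(1-m)(1-L^{-1}\log(1-m))$. This function is concave, and its values at $0$ and $1/2$ show that $P\ge1$ on $[0,1/2]$. This settles the range $L\ge\log\sqrt3$.

Now let $L<\log\sqrt3$, so that $qe^{-2L}\ge2/3$. The assumption on $s_2$ gives $1-s_1/s_2\ge y\,s_1/s_2$, and thus $1-s_1/s_2\ge y/(1+y)\ge y/(1+m)$. By (3),
$$\frac m{xL}\ge P(m)\Big(1+\frac{2(1-m)^2}{3(1+m)}\Big).$$
For $m\le1/4$, the second factor is at least $13/10$. For $1/4\le m\le1/2$, it is at least $10/9$, and $P(m)\ge11/10$ by concavity and evaluation at the two endpoints. In both ranges $m/(xL)>6/5>1/\gamma(L)$. ∎

## 3. Trees with given minimum degree

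**Lemma 4.** *Let $T^n$ be trees with all degrees at least $d\ge2$, and let $f^n$ be profiles on them with $F_{T^n}(f^n)\to\chi_{T_d}$. Let $v^n$ be a vertex at which $f^n$ is largest. Along a subsequence, the following hold:*

*(i) $(f^n)^*$ converges in $\ell^2$ to a minimizer of $F_{T_d}$.*

*(ii) For each $R$ and all large $n$, all vertices within distance $R$ of $v^n$ have degree $d$.*

*(iii) $\lim_{R\to\infty}\limsup_n\sum_{\operatorname{dist}(x,v^n)>R}f^n(x)^2=0$.*

*Furthermore, every minimizer of $F_{T_d}$ is strictly positive.*

*Proof.* By Lemma 2, the rearrangements form a minimizing sequence. Any profile satisfies $f^*(g_k)^2\le1/k$, so $\sum_kf^*(g_k)^2\log k\le\mathcal H(f)$. The rearrangements are therefore precompact in $\ell^2$. By Fatou's lemma, a subsequential limit $\varphi$ is a minimizer.

If a minimizer vanished somewhere, it would vanish at a neighbor of its support. Raising that value to $t$ would change $\Phi$ by $-ct+O(t^2\log(1/t))$ with $c>0$, contradicting (2).

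In particular, the set $I=\{k:\varphi(g_k)>\varphi(g_{k+1})\}$ is infinite. Apply Definition 1 to $f^n$ with $v_1=v^n$. For fixed $k,l\in I$, Lemma 2 forces $e_{k,l}=e^*_{k,l}$ for large $n$, because these numbers are integers.

Choose $k_0,\dots,k_R\in I$ with $k_{i+1}\ge(d-1)k_i+2$. By Lemma 1, for large $n$ all neighbors of $V_{k_i}$ lie in $V_{k_{i+1}}$, and all vertices of $V_{k_R}$ have degree $d$. This proves (ii). For $k\in I$, the set $V_k$ is eventually connected, so it lies within distance $k$ of $v^n$. Together with (i), this proves (iii). ∎

**Theorem 5.** *Let $\rho>0$, and let $T$ be a tree with all degrees at least $d\ge2$. Then*
$$\chi_T\ge\chi_{T_d}.$$
*Equality holds if and only if $T$ contains balls of arbitrarily large radius in which every vertex has degree $d$. A profile with $F_T(f)=\chi_{T_d}$ exists if and only if $T\cong T_d$.*

*Proof.* The inequality follows from Lemma 2. If equality holds, Lemma 4(ii) provides the balls. Conversely, if such balls exist, every finitely supported profile on $T_d$ can be copied to $T$ without changing its energy, and Remark 1 gives equality.

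A minimizer on $T_d$ exists by Lemma 4(i). If $F_T(f)=\chi_{T_d}$, then Lemma 4(ii), applied to a constant sequence, shows that $T$ is $d$-regular. ∎

Thus the uniqueness expected in [7] holds among trees on which the infimum is attained, and this qualification is necessary.

**Corollary 6.** *Let $\rho>0$. If $d=\min\operatorname{supp}D\ge2$, then $\widetilde\chi=\chi_{T_d}$. If $1,2\in\operatorname{supp}D$, then $\widetilde\chi=\chi_{\mathbb N}$, where $\mathbb N$ is the one-way infinite path.*

*Proof.* The first statement is immediate. For the second, rearrange onto $\mathbb N$ in its natural order. Then $e^*_{k,k}=1$ and $e^*_{k,l}=0$ for $k\ne l$, while $e_{k,k}\ge1$ in every infinite tree. The proof of Lemma 2 applies. ∎

## 4. The optimal profile on a regular tree

Let $d\ge3$, $q=d-1$ and $\kappa=2\rho$, and let $A$ be the adjacency operator of $T_d$. Let $f$ be a minimizer, and put $u=e^{(\chi_{T_d}-d)/\kappa}f$. Differentiating (2) gives
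$$Au=g(u),\qquad g(a)=-\kappa a\log a .\tag{4}$$
In particular $0<u<1$. For finitely supported $h$, we have $\Phi(f+th)=t^2\big(Q(h)+\kappa\langle f,h\rangle^2\big)+o(t^2)$, where
$$Q(h)=\sum_xg'(u(x))h(x)^2-\langle h,Ah\rangle .$$
Consequently,
$$Q\text{ is not negative definite on any two-dimensional space of such }h.\tag{5}$$
We first use (5) to show that $u$ is centered at a vertex or an edge. We then exclude the edge.

### 4.1. Stable branches

For an edge $xy$, the *branch* $T_{xy}$ at $x$ is the component of $T_d-xy$ that contains $y$. It is *stable* if $Q(h)\ge0$ for all finitely supported $h$ that vanish outside it.

**Lemma 7.** *At each vertex, at most one branch is unstable. Either all branches at some vertex are stable, or there is an edge $xy$ for which both $T_{xy}$ and $T_{yx}$ are unstable.*

*Proof.* Different branches at a vertex are disjoint and non-adjacent, so the first claim follows from (5). If each vertex has an unstable branch, walk from vertex to vertex by entering that branch. Outside a finite set we have $g'(u)\ge d\ge\|A\|$, and every branch avoiding this set is stable. Hence the walk must backtrack at some point. ∎

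Next we describe radial solutions of (4) on branches of finite height. Let $S_0=g$ on $(0,\beta_0)$, with $\beta_0=1$. Given $S_n$, let $\mu_n$ be its maximum, and let $\psi_n$, defined on $(0,\mu_n)$, be the inverse of its increasing part. Put
$$S_{n+1}=g-q\psi_n,$$
restricted to the interval $(0,\beta_{n+1})\subseteq(0,\mu_n)$ on which it is positive.

By induction, $S_n$ is smooth, $S_n''<0$, $S_n(0+)=0$ and $S_n'(0+)=\infty$. At the endpoint $\beta_n$, either $S_n\to0$, or $\beta_n=\mu_{n-1}$ and $S_n'\to-\infty$. Thus the maximum is attained in the interior, and $\psi_n$ is increasing and convex, with $\psi_n(0+)=\psi_n'(0+)=0$. Another induction shows that $S_{n+1}\le S_n$, $\mu_{n+1}\le\mu_n$ and $\psi_{n+1}\ge\psi_n$.

The next proof adapts a standard argument that stable solutions are minimal (see [3]).

**Lemma 8.** *For all adjacent $x,y$ and all $n$, we have $u(y)<\beta_n$ and $u(x)<S_n(u(y))$. Define*
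$$a_0^n=u(x),\qquad a_j^n=\psi_{n-j}(a^n_{j-1})\quad(1\le j\le n).$$
*If $z$ has distance $j$ from $x$, then $a_j^n\le u(z)$. If $z$ also lies in a stable branch at $x$, then $a_j^n\to u(z)$.*

*Proof.* The first claim is clear for $n=0$. If it holds for $n$, then every neighbor $z$ of $y$ satisfies $u(y)<S_n(u(z))\le\mu_n$, so $u(z)>\psi_n(u(y))$. By (4),
$$0<u(x)<g(u(y))-q\psi_n(u(y)),$$
which is the claim for $n+1$. The bound on $a_j^n$ now follows by induction on $j$.

The numbers $a^n_j$ are nondecreasing in $n$ and satisfy $a^n_{j-1}+qa^n_{j+1}=g(a^n_j)$ for $1\le j<n$. Their limits define a solution $v\le u$ of (4) on each branch at $x$, with $v(x)=u(x)$.

Let $h=u-v$ on a stable branch and $h=0$ elsewhere. On that branch, strict concavity gives
$$Ah=g(u)-g(v)\ge g'(u)h,$$
with strict inequality where $h>0$. So $Q(h)<0$ unless $h=0$. But $\sum|g'(u)|u^2<\infty$, since $f$ has finite entropy. Truncating $h$ and using stability therefore gives $Q(h)\ge0$. ∎

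### 4.2. A convexity property

The map $a\mapsto r=S_n(a)/a$ is a decreasing diffeomorphism from $(0,\beta_n)$ onto an interval $(\alpha_n,\infty)$. Define $K_n(r)=-\kappa\log a$, and let $\partial$ denote differentiation with respect to the logarithm of the variable. Then $K_0(r)=r$ and
$$\partial K_n(r)=\frac{\kappa r}{r-S_n'(a)}>0,\qquad \partial K_n(\alpha_n+)=0.\tag{6}$$
Let $c_n$ be the value of $r$ at the maximum of $S_n$. Then $\partial K_n-\kappa$ has the sign of $r-c_n$. For $n\ge1$,
$$K_n(c_n)=\kappa\log(c_n/\mu_n),\qquad K_n(\alpha_n+)\ge-\kappa\log\mu_{n-1},\tag{7}$$
with equality in the second relation if $\alpha_n>0$.

Putting $r=S_{n+1}(a)/a$ and $s=a/\psi_n(a)$, the recursion becomes
$$K_{n+1}(r)=r+\frac qs,\qquad r=R_n(s):=K_n(s)-\kappa\log s-\frac qs .\tag{8}$$
We consider $R_n$ on $(c_n,\infty)$, where $\partial R_n>q/s$. On the part where $R_n>0$, put
$$w_n=\frac{R_n}{\partial R_n}=\frac{d\log s}{d\log r}.$$

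**Lemma 9.** *The function $w_n$ is nondecreasing and at most $1$. Moreover, $K_n'\le1$, $\;0\le r^2K_n''\le K_n$ and $\partial^3K_n\ge\partial K_n$.*

*Proof.* For $s>\alpha_n$, set $s_1=R_{n-1}^{-1}(s)$ and $s_2=R_{n-2}^{-1}(s_1)$, with the value $\infty$ when the index is negative. By (8), for $s>c_n$,
$$R_n(s)=s-\kappa\log s-E,\qquad E=q(1/s-1/s_1).$$
If also $s\ge\sqrt q$, then $s_1>s$, and hence $R_n(s)<s-\kappa\log s$. This is clear for $n=0$. For $n\ge1$, the inequality $s_1\le s$ would give $s=R_{n-1}(s_1)\le R_{n-1}(s)<s$ by induction.

We now prove the claim about $w_n$ by induction. Write $w=w_{n-1}(s_1)$, with $w=0$ if $n=0$. Differentiating $K_n(s)=s+q/s_1$ and using the monotonicity of $w$ yields
$$\partial K_n=s-qw/s_1,\qquad\partial^2K_n\le s+qw^2/s_1\le K_n.\tag{9}$$
For $s>c_n$, it follows that $\kappa<s$, $\;qw/s_1<s$, and
$$\partial R_n\ge s-\kappa+E,\qquad\partial^2R_n\le\min(s-E,\ 2s-q/s).$$

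We must show that $R_n\,\partial^2R_n\le(\partial R_n)^2$ wherever $R_n>0$. For $s\ge\sqrt q$, this follows from Lemma 3, whose hypotheses hold by the first paragraph applied to $s$, $s_1$ and $s_2$. For $s\le\sqrt q$, it follows from
$$R_n(s)\le R_n(\sqrt q)<\sqrt q,\qquad\partial^2R_n\le\sqrt q,\qquad\partial R_n>q/s\ge\sqrt q.$$
Thus $w_n$ is nondecreasing. It tends to $1$ as $s\to\infty$, so $w_n\le1$.

The upper bounds on $K_n'$ and $K_n''$ follow from (9). For the remaining claims, note the identities
$$\partial^3K-\partial K=(r^3K'')'\,r=r^2\,(rK)'''\,r$$
up to positive factors; precisely, $\partial^3K-\partial K=(r^3K'')'=r^2(rK)'''$. It therefore suffices to show that $r^3K_n''$ is nonnegative and nondecreasing. This holds for $n=0$. Differentiating (8) gives $K_{n+1}'(r)=1-q/(s\,\partial R_n(s))$, and then
$$r^3K_{n+1}''(r)=q\,w_n(s)^3\Big((sK_n(s))''-\frac\kappa s\Big).$$
By the induction hypothesis, the last factor is nondecreasing and at least $2K_n'(s)-\kappa/s>0$. This completes the induction. ∎

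**Lemma 10.** *Let $n\ge1$ and $1<t<c_n$. Then $1/t>\alpha_n$, and*
$$J_n(t):=\frac{K_n(t)-K_n(1/t)}{t-1/t}\le\kappa\,\frac{\log c_n+\log(\mu_{n-1}/\mu_n)}{c_n-1/c_n}.$$

*Proof.* By Lemma 9, $\partial K_n$ is convex in $\log r$. Its values at $\alpha_n$ and $c_n$ are $0$ and $\kappa$. If $\alpha_n>0$, then (7) gives
$$\kappa\log c_n\le K_n(c_n)-K_n(\alpha_n+)\le\tfrac\kappa2\log(c_n/\alpha_n).$$
Hence $\alpha_n\le1/c_n$ in all cases.

On $[0,\log c_n)$, the function $G(y)=K_n(e^y)-K_n(e^{-y})$ satisfies $G(0)=0$. Integrating $\partial^3K_n\ge\partial K_n$ gives $G''\ge G$. Thus $G'\sinh y-G\cosh y\ge0$, so $J_n$ is nondecreasing. Now let $t\uparrow c_n$ and use (7). ∎

### 4.3. Uniqueness

**Theorem 11.** *For every $d\ge3$ and $\rho>0$, the minimizer of $F_{T_d}$ is unique up to automorphisms. It is a strictly decreasing function of the distance from a vertex.*

*Proof.* Suppose that $T_{xy}$ and $T_{yx}$ are both unstable, with $a=u(x)\le b=u(y)$. The other branches at $x$ and $y$ are stable. By Lemma 8 and (4),
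$$S_n(a)>b,\qquad S_n(b)>a,\qquad r_n:=S_n(a)/a\to r:=b/a\ge1 .$$

Root $T_{yx}$ at $x$. For $h$ supported on its levels $0,\dots,n$, let $Q_n(h)$ be obtained from $Q(h)$ by replacing $u$ with $a^n_j$ on level $j$. By Lemma 8, $Q_n\ge Q$, and $Q_n(h)\to Q(h)$ for fixed $h$.

The numbers $\pi_j=S'_{n-j}(a_j^n)$ are positive for $j\ge1$. They satisfy $\pi_n=g'(a_n^n)$ and $\pi_j=g'(a^n_j)-q/\pi_{j+1}$ for $j<n$. Writing $z^-$ for the parent of $z$ and $|z|$ for its level, we complete squares to get
$$Q_n(h)=S_n'(a)h(x)^2+\sum_{1\le|z|\le n}\pi_{|z|}\Big(h(z)-\frac{h(z^-)}{\pi_{|z|}}\Big)^2.\tag{10}$$

Instability now gives $\limsup S_n'(a)<0$. By (6), $\partial K_n(r_n)$ is eventually below $\kappa$ by a fixed amount. Since $K_n(r_n)=-\kappa\log a$, Lemma 9 bounds the derivative of $\partial K_n$ on $[r_n,r_n+1]$ uniformly in $n$. So there is $\delta>0$ with $c_n\ge r_n+\delta$ for large $n$.

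Let $\omega(t)=\log t/(t-1/t)$, with $\omega(1)=1/2$. This function is strictly decreasing on $[1,\infty)$. Since $\mu_n$ decreases to a limit that is at least $b$, Lemma 10 yields
$$\limsup J_n(r_n)\le\kappa\,\omega(r+\delta)<\kappa\,\omega(r).\tag{11}$$

**Case 1:** $a<b$. Since $1/r_n<S_n(b)/b$, we have $K_n(1/r_n)\le-\kappa\log b$. Hence $J_n(r_n)\ge\kappa\log r/(r_n-1/r_n)$, contradicting (11).

**Case 2:** $a=b$. Choose $h$ with $h(x)=1$ so that the sum in (10) vanishes, and choose $h'$ in the same way on $T_{xy}$. Then
$$Q(\sigma h+\tau h')\le S_n'(a)(\sigma^2+\tau^2)-2\sigma\tau .$$
By (5), $S_n'(a)\ge-1$, so (6) gives $K_n'(r_n)\ge\kappa/(r_n+1)$. By Lemma 9, $K_n''$ is uniformly bounded on $[1/r_n,r_n]$. Therefore $J_n(r_n)=K_n'(r_n)+o(1)\ge\kappa/2+o(1)$, again contradicting (11).

By Lemma 7, all branches at some vertex are stable. By Lemma 8, $u$ is radial about that vertex, and its successive values satisfy $u_{j+1}=\psi(u_j)$, where $\psi=\lim\psi_n$. At the center, (4) becomes
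$$-\kappa\log u_0=d\,\psi(u_0)/u_0 .$$
The left side is strictly decreasing in $u_0$, and the right side is nondecreasing by convexity. This determines $u_0$, and hence $u$. Finally, if $u_{j+1}\ge u_j$ for some $j$, then the sequence is nondecreasing from that point on, which is impossible in $\ell^2$. ∎

**Corollary 12.** *Let $d\ge3$, and let $\varphi_j$ be the value of the minimizer at distance $j$ from its center. In the setting of Lemma 4, for every $R$,*
$$\max_{\operatorname{dist}(x,v^n)\le R}\big|f^n(x)-\varphi_{\operatorname{dist}(x,v^n)}\big|\to0 .$$

*Proof.* By Lemma 4(ii) and (iii), every subsequence has a further subsequence that converges locally to a profile on $T_d$ with its maximum at the root. This profile is a minimizer by Fatou's lemma, and Theorem 11 identifies it. ∎

## 5. Galton–Watson trees with finite mean

We now prove (1). For the upper bound, we replace the path expansions of [7, 8] by the Birman–Schwinger principle and by exponential weights in the manner of Combes and Thomas [2].

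Fix $\varepsilon\in(0,1/4)$, and put $\theta=\vartheta+2\varepsilon$ and $h_n=\rho\log(\theta n)$. Let $B_n$ be the ball of radius $n$ about $o$. By Markov's inequality and the Borel–Cantelli lemma, almost surely
$$|B_n|\le e^{(\vartheta+\varepsilon)n}\quad\text{for large }n.\tag{12}$$
Let $\Delta_n$ be the Dirichlet Laplacian on $B_n$, so that $\langle f,\Delta_nf\rangle=-\mathcal E(f)$ for $f$ supported in $B_n$. Write $\lambda(W)$ for the largest eigenvalue of $\Delta_n+W$.

### 5.1. The largest eigenvalue

**Lemma 13.** *There is a constant $M>\widetilde\chi$, independent of $n$ and of the realization of the tree, with the following property. If $C\subseteq B_n\setminus\{o\}$, $\;W=-M$ outside $C$, and $\sum_Ce^{W/\rho}\le1$, then $\lambda(W)\le-\widetilde\chi+\varepsilon$.*

*Proof.* Let $f\ge0$ be a normalized top eigenvector. We may assume $\lambda(W)\ge-\widetilde\chi$. Since $W\le0$, the mass of $f^2$ on $\{W\le-M/4\}$ is at most $4\widetilde\chi/M$. This set contains $o$, and it omits at most $e^{M/(4\rho)}$ vertices of $B_n$.

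Let $\tau^2=e^{-M/(2\rho)}$, and let $\bar f$ equal $(f-\tau)_+$ except that $\bar f(o)=0$. Then
$$\|f-\bar f\|^2\le\frac{4\widetilde\chi}M+e^{-M/(4\rho)},\qquad\mathcal E(\bar f)\le\mathcal E(f)+2D_0f(o),\qquad\sum Wf^2\le\sum W\bar f^{\,2}.$$
The support of $\bar f$ has at most $\tau^{-2}$ vertices, so the sum of $e^{W/\rho}$ over it is at most $1+\tau^2$.

Let $p$ be a normalized nonzero restriction of $\bar f$ to the subtree of a child of $o$. This subtree embeds, with its degrees, in an infinite tree with degrees in $\operatorname{supp}D$. Hence $\mathcal E(p)+\rho\mathcal H(p)\ge\widetilde\chi$. Jensen's inequality gives $\sum Wp^2+\rho\mathcal H(p)\le\rho\log(1+\tau^2)$. Subtracting, and summing over the children with the appropriate weights, we obtain
$$\lambda(W)\le(\rho\tau^2-\widetilde\chi)\|\bar f\|^2+2D_0f(o).$$
The right side tends uniformly to $-\widetilde\chi$ as $M\to\infty$. ∎

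**Lemma 14.** *Almost surely, for large $n$,*
$$\lambda\big(\max(\xi,h_n-M)\big)\le\lambda_n:=h_n-\widetilde\chi+2\varepsilon .$$

*Proof.* Condition on a tree satisfying (12). On $B_n$, let $V=(\xi-h_n+M)_+$ and $\Pi=\{V>0\}$. For large $n$, vertices belong to $\Pi$ independently with probability $e^{-\alpha n}$, where $\alpha=\theta e^{-M/\rho}$. Eventually $o\notin\Pi$.

Put $z=M-\widetilde\chi+2\varepsilon$ and $G=(z-\Delta_n)^{-1}$. This matrix is symmetric, has nonnegative entries, and has row sums at most $1/z$. Define $\eta,\delta>0$ by
$$M\eta=1-(1+\varepsilon/M)^{-1},\qquad\delta=\alpha\eta/(2\theta).$$
Let $\Gamma$ be the graph joining distinct $x,y\in B_n$ when $G(x,y)>\delta$. Its degrees are at most $1/(z\delta)$, however large the degrees of the tree are. We claim that almost surely, for large $n$:

(a) for every $x\in B_n$, the sum of $G(x,y)$ over those $y\in\Pi$ with $G(x,y)\le\delta$ is at most $\eta$;

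(b) every $\Gamma$-connected set $C\subseteq\Pi$ satisfies $\sum_Ce^{(\xi-h_n)/\rho}\le1$.

Let $Y$ be the sum in (a). Since $e^{\alpha nv/\delta}-1\le(v/\delta)e^{\alpha n}$ for $0\le v\le\delta$, we have $\mathbb Ee^{\alpha nY/\delta}\le e^{1/(z\delta)}$. Thus $\mathbb P(Y>\eta)=O(e^{-2\theta n})$, and (a) follows from (12) and the Borel–Cantelli lemma.

Each term in (b) exceeds $e^{-M/\rho}$. So if (b) fails, it fails for a connected set of at most $\lceil e^{M/\rho}\rceil$ vertices. There are $O(|B_n|)$ such sets in $\Gamma$. For every $\beta<1$ we have $\mathbb E\exp(\beta e^{\xi/\rho})<\infty$, so each set violates the inequality with probability $O(e^{-\beta\theta n})$. Choosing $\beta\theta>\vartheta+\varepsilon$ proves (b). In particular $V\le M$.

Let $C$ be a component of $\Pi$ in $\Gamma$, and put $V_C=V\mathbf 1_C$. By (b) and Lemma 13, $V_C\le z-\varepsilon-\Delta_n$ as quadratic forms. Hence $(1+\varepsilon/M)V_C\le G^{-1}$, or equivalently
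$$\|V_C^{1/2}GV_C^{1/2}\|\le(1+\varepsilon/M)^{-1}.$$
These matrices are the diagonal blocks of $V^{1/2}GV^{1/2}$. By (a), the remaining entries form a symmetric matrix with row sums at most $M\eta$. Therefore $\|V^{1/2}GV^{1/2}\|\le1$, which means that $\lambda(V)\le z$. Adding $h_n-M$ finishes the proof. ∎

### 5.2. The cost of reaching a level

Let $U_n(t)$ be the contribution to $U(t)$ of the trajectories whose greatest distance from $o$ up to time $t$ equals $n$.

**Lemma 15.** *Almost surely, the walk does not explode, and for all large $n$ and all $t>0$,*
$$U_n(t)\le t\exp\big(t\lambda_n-(1-4\varepsilon)n\log\log n-n\big).$$

*Proof.* Call a vertex *bad* if it is the root, has degree greater than a constant $\Lambda$, or has potential greater than $h_n/2$. Since $D$ has finite mean, we can choose $\Lambda$ so that for large $n$,
$$p:=e^{-\vartheta}\,\mathbb E[D-1;\,D>\Lambda]+\mathbb P(\xi>h_n/2)\le(4e^\vartheta)^{-1/\varepsilon}.$$
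The expected number of paths from $o$ to level $n$ with at least $\varepsilon n$ bad inner vertices is at most $D_02^ne^{\vartheta n}p^{\varepsilon n}\le D_02^{-n}$. So eventually there is no such path. In particular, a trajectory that leaves every ball visits infinitely many vertices of degree at most $\Lambda$, which excludes explosion.

Call an edge *good* if neither end is bad. Let $b=h_n/(4\Lambda)$, which exceeds $1$ for large $n$. Let $\phi$ be multiplication by $b^{N(x)}$, where $N(x)$ counts the good edges between $o$ and $x$. For large $n$, the parent $y^-$ of each vertex $y$ on level $n$ satisfies $N(y^-)\ge(1-3\varepsilon)n$.

Put $L=\Delta_n+\xi$. The symmetric part of $\phi L\phi^{-1}$ differs from $L$ only on good edges, and there by at most $b$. Therefore
$$\langle f,\phi L\phi^{-1}f\rangle\le\langle f,Lf\rangle+\frac{h_n}4\sum_{x\text{ not bad}}f(x)^2\le\lambda_n\|f\|^2 .$$
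The last step uses Lemma 14 and $3h_n/4\le h_n-M$. It follows that $\|\phi e^{sL}\phi^{-1}\|\le e^{s\lambda_n}$, and so
$$e^{sL}(o,y^-)\le b^{-(1-3\varepsilon)n}e^{s\lambda_n}.$$
We also have $\|e^{sL}\|\le e^{s\lambda_n}$. Splitting a trajectory at its first jump to level $n$, we obtain
$$U_n(t)\le\int_0^t\sum_{|y|=n}e^{sL}(o,y^-)\,(e^{(t-s)L}\mathbf 1)(y)\,ds\le t\,|B_n|^2\,b^{-(1-3\varepsilon)n}e^{t\lambda_n}.$$
The lemma follows from (12) and $\log b=\log\log n+O(1)$. ∎

### 5.3. Main result

**Theorem 16.** *If $1<\mathbb E[D-1]<\infty$, then (1) holds almost surely on the event that the tree is infinite.*

*Proof.* For the upper bound, sum the estimate of Lemma 15 over $n$. The finitely many exceptional values of $n$ contribute $e^{O(t)}$. The other values $n\le\sqrt t$ contribute at most $\exp(\frac12\rho t\log t+O(t))$.

For $n>\sqrt t$, we have $(1-4\varepsilon)\log\log n\ge c_t:=(1-4\varepsilon)\log\log\sqrt t$, and
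$$\rho t\log(\theta n)-c_tn\le\rho t\log\frac{\theta\rho t}{c_t}-\rho t .$$
The factor $e^{-n}$ makes the sum converge. Letting $\varepsilon\downarrow0$ gives the upper bound in (1).

For the lower bound we follow the strategy of [6, 7], along paths of bounded degree. Let $0<\varepsilon<\vartheta/2$. By Remark 1, there are an infinite tree $T$ with degrees in $\operatorname{supp}D$ and a profile $f$ with finite support $C$ such that $F_T(f)<\widetilde\chi+\varepsilon$. After a small perturbation, we may assume that $C$ is connected.

Choose a vertex of $C$ with a neighbor outside $C$, and regard that neighbor as its parent. Then, with some probability $p_0>0$, a given non-root vertex of the Galton–Watson tree is the top of a copy of $C$ with the same degrees as in $T$.

Choose $\Lambda$ with $\mathbb E[D-1;\,D\le\Lambda]>e^{\vartheta-\varepsilon}$. Starting at any non-root vertex, discard the children of all vertices of degree greater than $\Lambda$. This gives a supercritical process with bounded offspring. We use two standard facts about supercritical processes [9]. On survival, the generation sizes tend to infinity. If the offspring is bounded, their ratios to their expectations also have a positive limit on survival.

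By the first fact and independence of subtrees, almost surely on survival there is a vertex $x_0$ whose truncated process survives. By the second, generation $n$ of this process eventually has at least $e^{(\vartheta-\varepsilon)n}$ vertices.

Put $h=\rho\log((\vartheta-2\varepsilon)n)$. Fix a candidate for $x_0$ and condition on that generation. For large $n$, each of its vertices is, independently, the top of a copy of $C$ on which $\xi>h+\rho\log f^2$ with probability at least
$$p_0\prod_{x\in C}\exp\big(-(\vartheta-2\varepsilon)nf(x)^2\big)=p_0e^{-(\vartheta-2\varepsilon)n}.$$
The probability that the generation has the stated size but contains no such vertex is thus at most $\exp(-p_0e^{\varepsilon n})$. There are only countably many candidates for $x_0$. So almost surely on survival, a suitable vertex $z_n$ exists for all large $n$.

Take $n=\lfloor\rho t/\log\log t\rfloor$. The path from $o$ to $z_n$ has length $\ell=n+O(1)$, and its degrees are bounded by some $\Lambda'$ independent of $n$. Put $s=\ell/\log t$. The probability that the walk follows this path and is at $z_n$ at time $s$ is at least
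$$e^{-\Lambda's}\,s^\ell/\ell!\ \ge\ e^{-\Lambda's}(s/\ell)^\ell=e^{-\rho t+o(t)}.$$

The Dirichlet operator on $C$ with potential $\rho\log f^2$ has largest eigenvalue at least $-F_T(f)$, with a strictly positive eigenvector. Staying in the copy of $C$ during $[s,t]$ therefore contributes a factor of at least $c\,e^{(t-s)(h-\widetilde\chi-\varepsilon)}$, with $c>0$ independent of $t$. Since $\xi\ge0$ and $sh=o(t)$,
$$\frac1t\log U(t)\ge\rho\log\frac{(\vartheta-2\varepsilon)\rho t}{\log\log t}-\rho-\widetilde\chi-\varepsilon+o(1).$$
Letting $\varepsilon\downarrow0$ completes the proof. ∎

### 5.4. Consequences of the main result

Theorem 16 and Corollary 6 give the following statements for every $\rho>0$.

**Corollary 17.** *If $1<\mathbb E[D-1]<\infty$ and $d=\min\operatorname{supp}D\ge2$, then (1) holds almost surely with $\widetilde\chi=\chi_{T_d}$. In particular, the expansion depends on $D$ only through its mean and its minimum.*

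**Corollary 18.** *For Poisson offspring with mean $c>1$, almost surely on survival,*
$$\frac1t\log U(t)=\rho\log\frac{\rho t\log c}{\log\log t}-\rho-\chi_{\mathbb N}+o(1).$$

The only case outside Corollary 6 is $\mathbb P(D=1)>0=\mathbb P(D=2)$. Formula (1) holds there as well, but we have not identified the optimal tree.
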